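\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\c}{{\mathbb C}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Positive Sasakian 5-manifolds with large torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Every compact quasi--regular Sasakian 5--manifold $L$ comes from a complex
2--dimensional orbifold $(S,\Delta=\sum(1-\frac1{m_i})D_i)$ and an ample
orbifold line bundle $M$ on it: $L$ is the circle bundle of $M^{-1}$.
The bundles that occur are the {\it faithful} ones, those for which each
local group acts faithfully on the corresponding fiber.
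When we count Sasakian structures, we count triples $(S,\Delta,M)$ up to
isomorphism.

One calls the structure {\it positive} if $-(K_S+\Delta)$ is ample, and
{\it pre-SE} if moreover $c_1(M)$ is proportional to this class.
The quasi--regular Sasakian--Einstein structures correspond to pre-SE triples
together with an orbifold K\"ahler--Einstein metric on $(S,\Delta)$;
see \cite{bg00} and \cite[18]{bgk}.
Irregular positive structures do not exist on the manifolds
considered here (\ref{irreg.rem}).

Koll\'ar \cite[Thm.~7]{pos5} classified the positive Sasakian structures
for which $H_2(L,\z)$ contains $(\z/5)^4$, $(\z/3)^8$ or $(\z/4)^4$.
This note gives a short proof of his theorem.

\begin{say}[The examples]\label{exmp.say}
Each row of Table 1 describes hypersurfaces $Y\subset\c^4$ that are
homogeneous for the given weights ${\bf w}$ of $x,y,z,t$.
Here $f_i$ is a binary form of degree $i$, evaluated at $(x,y)$ unless
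indicated otherwise, and $Y$ is required to be smooth off the origin.
The link of $Y$ is denoted by $L^*({\bf w};\deg Y)$.
We write $\frac1m(a_1,\dots,a_4)$ for the group of $m$th roots of unity
acting with weights $a_i$.
{\small
$$
\begin{array}{c}
\begin{array}{clllcl}
\mbox{case}& ({\bf w};\deg Y) & \mbox{equation of $Y$} & \mbox{involution}
 & N & \mbox{moduli}\\[1ex]
1 & (5,5,15,6;30) & t^5=z^2+f_6 & & 15 & C\\
2 & (3,3,15,10;30) & t^3=z^2+f_{10} & & 15 & C\\
3a & (4,4,8,5;20) & t^4=yz^2+f_3z+f_5 & & 2 & (C,p)\\
3b & (2,2,6,3;12) & t^4=z^2+f_6 & \frac12(1,1,1,e) & 6 & C\\
3c & (4,8,20,9;40) & xt^4=z^2+f_5(x^2,y) & & 6 & (C,p),\ p=\iota p\\
3d & (2,4,10,5;20) & t^4=z^2+f_5(x^2,y) & \frac12(1,0,1,1) & 10
 & (C,p),\ p=\iota p\\
3e & (4,4,12,5;24) & xt^4=z^2+f_6 & & 10 & (C,p),\ p\neq\iota p
\end{array}\\
\ \\
\mbox{Table 1}
\end{array}
$$
}%
A {\it standard example} is the quotient of such a link by
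$\frac1m{\bf w}$, where $m\geq1$ and $(m,N)=1$, and also by the listed
involution if there is one. In case 3b we allow $e=0$ and $e=1$.
Fixing the case, $m$ and $e$ gives a {\it family}.
In the last column $C$ is a smooth hyperelliptic curve with hyperelliptic
involution $\iota$, and $p\in C$. The genus is 4 in case 2 and is 2 otherwise.
\end{say}

\begin{thm}[Koll\'ar]\label{main.thm}
Let $L$ be a compact 5--manifold with a positive Sasakian structure.
\begin{enumerate}
\item If $H_2(L,\z)$ contains $(\z/5)^4$, then it equals $(\z/5)^4$ and
$L$ is a standard example of case 1.
\item If $H_2(L,\z)$ contains $(\z/3)^8$, then it equals $(\z/3)^8$ and
$L$ is a standard example of case 2.
\item If $H_2(L,\z)$ contains $(\z/4)^4$, then it equals $(\z/4)^4$ or
$\z+(\z/4)^4$. In the former case $L$ is a standard example of one of the
cases 3a--3d. In the latter, $(S,\Delta)$ is the base of a link of case 3e and
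$\pi_1(L)=\z/m$ with $(m,10)=1$. Each such orbifold and each such $m$ come from
infinitely many positive Sasakian structures. Exactly one of these is pre-SE,
namely the standard example.
\item Every standard example carries a Sasakian--Einstein structure.
In each family, the isomorphism classes of these structures are naturally in
bijection with the isomorphism classes of the objects in the last column of
Table 1.
\end{enumerate}
\end{thm}

Two entries of the last column correct the statement in \cite{pos5}, which
has pairs $(C,p)$ with $p\neq\iota p$ in cases 3a and 3b. In case 3b there is
no marked point, since the equation involves only a sextic. In case 3a every
$p$ occurs; the sample equation $x^5+y^5+yz^2+t^4$ of \cite{pos5} has
$p=\iota p$.

\begin{say}[Earlier work and the method]
The proof in \cite{pos5} builds on \cite{em5} and has three steps.
The first traces the torsion of $H_2(L,\z)$ to a curve $D\subset\Delta$ of
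genus $\geq2$. It needs a bound on the first homology of the smooth locus of
$S$, obtained from a study of abelian group actions on rational surfaces.
The second step lists the minimal models of $S$.
The third recovers $S$ from them, which for $(\z/4)^4$ takes nine cases and
a series of multiplicity estimates. The equations are then guessed and
verified. They are due to Koll\'ar, who credits the first example to Galicki.

We keep the second step, reproved in (\ref{ruling.lem})--(\ref{model.say})
along the lines of \cite[6.3, 6.8, 9.9]{em5}, and the Leray spectral sequence
of \cite[5.7--10]{em5}. There are two new points.
\begin{enumerate}
\item The homology of the smooth locus never contributes to $H_2(L,\z)$
(\ref{h2.prop}), so no group actions need to be studied.
\item One application of the connectedness theorem (\ref{key.prop}) replaces
the multiplicity estimates. It shows that $\Delta$ has no component besides
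$D$ and that only points of $D$ are blown up. It also yields the
K\"ahler--Einstein metrics in all cases at once.
\end{enumerate}
Playing connectedness against a moving curve and averaging boundaries are
familiar devices in the study of log canonical thresholds; compare
\cite{cheltsov}. The equations come from the simplest instance of
unprojection \cite{pa-re}, and the Seifert bundles from a quotient
presentation in the style of \cite{cox}.
No result of \cite{em5, pos5} is assumed.
\end{say}

\section{Reduction to ruled surfaces}

\begin{say}[The base]\label{base.say}
Let $f:L\to(S,\Delta)$ be a positive Sasakian structure.
Locally $S$ is the quotient of $\c^2$ by a cyclic group acting diagonally and
faithfully, and the $D_i$ are images of axes. The pointwise stabilizers of
the two axes meet trivially, so they have coprime orders. Hence the $D_i$ are
smooth, and $(m_i,m_j)=1$ whenever two different curves $D_i,D_j$ meet.
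The pair $(S,\Delta)$ is klt.

Let $\pi:X\to S$ be the minimal resolution, and define $\Delta_X$ and $A$ by
$$
K_X+\Delta_X=\pi^*(K_S+\Delta)=-A.
$$
Then $\Delta_X$ is effective, and $A$ is nef and big. The curves $C$ with
$A\cdot C=0$ are the $\pi$-exceptional ones. They are smooth and rational,
with $C^2\leq-2$. Kawamata--Viehweg vanishing gives $h^1({\mathcal O}_X)=0$,
and $-K_X$ is big, so $X$ is rational by Castelnuovo's criterion. In particular
$H^3(X,\z)=0$ and $H_1(S,\z)=0$.
\end{say}

\begin{prop}\label{h2.prop}
$H_2(L,\z)\cong\z^{b_2(S)-1}+\sum_i(\z/m_i)^{2g(D_i)}$.
\end{prop}

Proof. By Poincar\'e duality it suffices to compute $H^3(L,\z)$.
With $R:=R^1f_*\z$, the Leray spectral sequence gives an exact sequence
$$
H^3(S,\z)\stackrel{f^*}{\to}H^3(L,\z)\to H^2(S,R)\to H^4(S,\z)\cong\z.
$$
The last map is nonzero, since over $\q$ it is multiplication by
$\pm c_1(M)$.

The first map is zero. Indeed, let $S^0\subset S$ be the smooth locus.
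The restriction $H^3(S,\z)\to H^3(S^0,\z)$ vanishes, as it factors through
$H^3(X,\z)$. On the other hand, $H^3(L,\z)\to H^3(f^{-1}S^0,\z)$ is injective,
because we remove only finitely many circles and these have codimension 4.

Integration along the circle action identifies $R$ with the subsheaf of
$\z_S$ whose stalk at a point is generated by the order of the local group.
By (\ref{base.say}), $\z_S/R$ maps onto $\sum(\z/m_i)_{D_i}$, and the kernel
has finite support. Since $H^1(S,\z)=0$, we obtain an exact sequence
$$
0\to\textstyle\sum H^1(D_i,\z/m_i)\to H^2(S,R)\to H^2(S,\z)\to
\sum H^2(D_i,\z/m_i).
$$
Here $H^2(S,\z)$ is free and the last group is finite. Thus
$H^2(S,R)\cong\z^{b_2(S)}+\sum(\z/m_i)^{2g(D_i)}$, and $H^3(L,\z)$ is the
kernel of a nonzero map from this group to $\z$.\qed
\medskip

From now on we assume that $H_2(L,\z)\supset(\z/q)^{2g_0}$, where $(q,g_0)$ is
$(5,2)$, $(3,4)$ or $(4,2)$. On the Hirzebruch surface $\f_n$, let $E$ be a
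section with $E^2=-n$ and let $F$ be a fiber.

\begin{lem}\label{ruling.lem}
Exactly one component $D$ of $\Delta$ is irrational. Its multiplicity is
$r=q$ and its genus is $g=g_0$. There is a birational morphism
$\phi:X\to\f_n$. For every such $\phi$, the image of $D$ is a smooth curve of
class $2E+(n+g+1)F$, and
$$
(r,g,n)\in\{(5,2,3),\ (3,4,5),\ (4,2,2),\ (4,2,3)\}.
$$
\end{lem}

Proof. By (\ref{h2.prop}), the genera of the $D_i$ with $q\mid m_i$ add up to
at least $g_0$.

Suppose that $X=\p^2$. Then $\deg\Delta<3$ and an irrational component
contributes at least $\frac32$, so there is only one. It has degree $\geq4$
and coefficient $\geq\frac34$, or degree $\geq5$ and coefficient
$\geq\frac23$. Both are impossible, hence $\phi$ exists.

We use the letters $D$ and $F$ on $X$ as well.
We have $\Delta_X\cdot F=2-A\cdot F<2$, and an irrational curve has degree
$\geq2$ on $F$. So there is only one irrational component $D$.
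Its multiplicity $r$ is divisible by $q$, its genus $g$ is at least $g_0$, and
$D\cdot F=2$ because $r\geq3$. Write $\Delta_X=(1-\frac1r)D+B$. Then
$$
A+B=\tfrac1rD-(K_X+D)\qtq{and}(A+B)\cdot F=\tfrac2r.
\eqno{(\ref{ruling.lem}.1)}
$$
Let $\gamma\geq g$ be the arithmetic genus of $\bar D:=\phi(D)$.
Adjunction gives $K_{\f_n}+\bar D\sim(\gamma-1)F$, that is,
$\bar D\sim2E+(n+\gamma+1)F$. From $\bar D\cdot E\geq0$ we get
$n\leq\gamma+1$. As $A+B$ is big and $E+nF$ is nef,
$$
0<(A+B)\cdot\phi^*(E+nF)=\tfrac1r(n+\gamma+1)-(\gamma-1).
\eqno{(\ref{ruling.lem}.2)}
$$
Hence $r(\gamma-1)<n+\gamma+1\leq2\gamma+2$, and so $(r-2)(\gamma-1)<4$.
This forces $r=q$ and $\gamma=g=g_0$. Thus $\bar D$ is smooth, and the same
two inequalities give the values of $n$.\qed

\begin{say}[Choice of the model]\label{model.say}
Fix $\phi$ with $n$ as large as possible. If $\phi$ blows up a point of $E$,
an elementary transformation maps $X$ to $\f_{n+1}$. If it blows up any
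other point, then $X$ maps to $\f_{n-1}$. So $\phi$ is an isomorphism near
$E$, which we view as a curve on $X$, and
$$
X=\f_n\qtq{unless}(r,n)=(4,3).
\eqno{(\ref{model.say}.1)}
$$
Since $\bar D$ is smooth,
$$
K_X+D\sim(g-1)F+Z,
\eqno{(\ref{model.say}.2)}
$$
where $Z$ is the sum of the total transforms of the exceptional curves of
those blow ups whose center is not on the birational transform of $\bar D$.
It is an effective integral divisor contained in fibers.

Let $C\subset X$ be a smooth rational curve with $C^2=-\nu<0$, and let
$b(C)$ be its coefficient in $B$. From
$2-\nu=-K_X\cdot C=(A+\Delta_X)\cdot C$ we obtain
$$
\nu\, b(C)\geq\nu-2+(1-\tfrac1r)\,D\cdot C.
\eqno{(\ref{model.say}.3)}
$$
We apply this to $E$, using $D\cdot E=g+1-n$. We also have $b(E)<\frac2r$ by
(\ref{ruling.lem}.1). The result is $\frac13\leq b(E)<\frac12$ if $g=2$, and
$\frac35\leq b(E)<\frac23$ if $g=4$. These intervals contain no number of the
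form $1-\frac1m$, hence $E$ is $\pi$-exceptional.
\end{say}

\section{A klt condition}

We use the connectedness theorem of Shokurov and Koll\'ar
\cite[17.4]{k-etal} in the following form. If $X$ is smooth and projective,
$\Theta$ is an effective $\q$-divisor and $-(K_X+\Theta)$ is nef and big,
then the locus where $(X,\Theta)$ is not klt is connected.

\begin{prop}\label{key.prop}
Set $\lambda:=g/(g-1)$. Let $0\leq c<1$ and let $\Gamma\equiv cA$ be an
effective $\q$-divisor. Then $(X,\Theta)$ is klt, where
$$
\Theta:=\bigl(1-\tfrac{\lambda}{r}\bigr)D+\lambda(B+\Gamma)+(\lambda-1)Z.
$$
\end{prop}

Proof. For each of the three pairs $(r,g)$ we have $2\lambda\leq r$.
By (\ref{ruling.lem}.1),
$$
\lambda(B+\Gamma)\cdot F<\tfrac{2\lambda}{r}\leq1.
$$
So the coefficient in $\lambda(B+\Gamma)$ is less than 1 for every horizontal
curve, and less than $\frac\lambda r$ for $D$, as $D\cdot F=2$. Thus all
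horizontal coefficients of $\Theta$ are less than 1, and the non-klt locus $W$
of $(X,\Theta)$ lies in finitely many fibers. Choose a fiber $F$ disjoint
from $W$.

By (\ref{model.say}.2), $F+(\lambda-1)Z\equiv(\lambda-1)(K_X+D)$. Together
with (\ref{ruling.lem}.1) this gives
$$
K_X+\Theta+F\equiv\lambda\bigl(K_X+D-\tfrac1rD+B+\Gamma\bigr)
\equiv-\lambda(1-c)A.
$$
Therefore the non-klt locus of $(X,\Theta+F)$ is connected. It is the disjoint
union of $F$ and $W$, so $W$ is empty.\qed

\begin{cor}\label{key.cor}
$Z=0$ and $\Delta=(1-\frac1r)D$.
\end{cor}

Proof. If $g=2$, take $\Gamma=0$ in (\ref{key.prop}). All coefficients of
$2B+Z$ are then less than 1. So $Z=0$, and $B$ contains no component of
$\Delta$, as that would have coefficient $\geq\frac12$.

If $g=4$, then $X=\f_5$ and $Z=0$. A further component of $\Delta$ would be
different from $E$, giving $B\cdot(E+5F)\geq\frac12$. But
$(A+B)\cdot(E+5F)=\frac13$ by (\ref{ruling.lem}.2).\qed

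\begin{cor}\label{ke.cor}
The orbifold $(S,\Delta)$ has a K\"ahler--Einstein metric.
\end{cor}

Proof. By the criterion of Demailly and Koll\'ar \cite{dk} (see also
\cite[Thm.~24]{bgk}), it is enough to find $c>\frac23$ such that
$(S,\Delta+\Gamma_S)$ is klt for every effective $\q$-divisor
$\Gamma_S\equiv-c(K_S+\Delta)$. Any rational $c\in(\frac23,1)$ works. Indeed,
for $\Gamma:=\pi^*\Gamma_S$ we have
$$
\Delta_X+\Gamma=\tfrac1\lambda\Theta+\bigl(1-\tfrac1\lambda\bigr)D.
$$
Since $(X,\Theta)$ is klt and $(X,D)$ is log canonical,
$(X,\Delta_X+\Gamma)$ is klt. Hence so is $(S,\Delta+\Gamma_S)$.\qed

\section{The surfaces}

If $X=\f_n$, then $S=\p(1,1,n)$ and $D$ has degree $n+g+1$. Its equation is
quadratic in the coordinate $z$ of weight $n$. After a coordinate change it
is the right hand side of the equation in case 1, 2, 3a or 3b of Table 1.

By (\ref{model.say}.1), the remaining surfaces have $(r,n)=(4,3)$.
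Since $Z=0$, we get $X$ from $\f_3$ by blowing up $k$ points of $D$ one after
the other, possibly with repetitions. The result depends only on their sum
$P$, an effective divisor on the genus 2 curve $D$.

\begin{prop}\label{P.prop}
If $P\neq0$, then either $P=p+\iota p$, or $P=3p$ with $p=\iota p$.
The curves contracted by $\pi$ are $E$ and the $(-2)$-curves in the fibers.
\end{prop}

Proof. We have $D^2=12-k$, so (\ref{ruling.lem}.1) gives
$0<(A+B)\cdot D=1-\frac k4$. Thus $k\leq3$.

Assume that $p+p'\leq P$. The elementary transformation of $\f_3$ at $p$ is
$\f_2$, and there $D$ meets the negative section only at $\iota p$. If
$p'\neq\iota p$, a second elementary transformation at $p'$ maps $X$ to
$\f_1$, contrary to (\ref{ruling.lem}). So any two of the $k$ points are
conjugate. This leaves the stated divisors and $P=p$.

If $P=p$, the birational transform $F_0$ of the fiber through $p$ is a
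$(-1)$-curve that meets $D$ and $E$. It is not $\pi$-exceptional, so it is not
in $B$ by (\ref{key.cor}). Then
$1=-K_X\cdot F_0\geq\frac34+b(E)\geq\frac34+\frac13$, a contradiction.

A curve $C\neq D$ that is not contracted is not in $\Delta_X$, so
$-K_X\cdot C>0$. Thus all $(-2)$-curves are contracted. Conversely, let $C$ be
contracted and set $\nu=-C^2\geq2$. By (\ref{model.say}.2),
$C\cdot F=\nu-2+D\cdot C$. If $C$ lies in a fiber, then $\nu=2$.
Otherwise $\nu\geq3$ or $D\cdot C\geq1$, and (\ref{model.say}.3) gives
$b(C)\geq\frac13$. Since $B\cdot F<\frac12$, there is at most one such
curve, and it is $E$.\qed

\begin{lem}\label{unproj.lem}
Let $T=\p(1,a_1,a_2)$ with $(a_1,a_2)=1$ and coordinates $x,y,z$. Let
$D=(h=0)$ be a smooth curve of degree $d\geq2$ in the smooth locus of $T$.
Blowing up the scheme $(x=h=0)$ and contracting the birational transform of
$(x=0)$ produces
$$
T':=(xs=h)\subset\p(1,a_1,a_2,d-1),
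$$
and $D$ becomes $(s=0)$.
\end{lem}

Proof. Project $T'$ from $o:=(0{:}0{:}0{:}1)$ to $T$. This is an isomorphism
over $x\neq0$, and it misses the points where $x=0\neq h$. Near $(x=h=0)$, the
equation $xs=h$ defines one of the two charts of the blow up. So
$T'\setminus\{o\}$ is the blow up with the birational transform of $(x=0)$
removed. Finally, $T'$ is Cohen--Macaulay with isolated singularities, hence
normal, and a normal projective surface is determined by the complement of a
finite set.\qed

\begin{say}[Equations]\label{eq.say}
Contract $E$, so that $D=(z^2+f_6=0)\subset\p(1,1,3)$, and let $(x=0)$ be the
line through $p$. It cuts out $p+\iota p$ on $D$. Denote its birational
transform by $F_0$, and the successive exceptional curves by $E_1,\dots,E_k$.

Suppose that $P=p+\iota p$ with $p\neq\iota p$, so that $x\nmid f_6$. The only
$(-2)$-curve in a fiber is $F_0$, and (\ref{unproj.lem}) gives case 3e:
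$$
S=\bigl(xs=z^2+f_6(x,y)\bigr)\subset\p(1,1,3,5),\qquad D=(s=0).
$$

Suppose that $P=2p$ with $p=\iota p$. Now the $(-2)$-curves are $F_0$ and
$E_1$. Blowing up the scheme $2p$ amounts to blowing up twice and contracting
$E_1$, so $S$ is given by the same equation, with $f_6=xf_5$. The substitution
$$
(x,y,z,s)=\bigl(u^2,\ y,\ uv,\ v^2+f_5(u^2,y)\bigr)
$$
identifies this surface with the Proj of the even part of $\c[u,y,v]$, where
the weights are $1,2,5$. This is case 3d:
$$
S=\p(1,2,5),\qquad D=\bigl(v^2+f_5(u^2,y)=0\bigr).
$$
Since $f_6$ has no multiple factor, $f_5(0,1)\neq0$, and $D$ avoids the
singular points. The line $(u=0)$ is the image of $E_2$. It meets $D$ only at
$p$, and does so transversally.

For $P=3p$ we blow up $p$ once more and contract $E_2$, which has become a
$(-2)$-curve. A second application of (\ref{unproj.lem}) gives case 3c:
$$
S=\bigl(us=v^2+f_5(u^2,y)\bigr)\subset\p(1,2,5,9),\qquad D=(s=0).
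$$
From now on we write $x,z$ for $u,v$.
Counting contracted curves shows that $b_2(S)=2$ in case 3e and $b_2(S)=1$
otherwise. By (\ref{h2.prop}), the groups $H_2(L,\z)$ are as stated in
(\ref{main.thm}).
\end{say}

\begin{say}[Moduli]\label{moduli.say}
The orbifold determines $X$ and $D$. It also determines the ruling, which is
given by $|K_X+D|$, the section $E$, and therefore $\phi$.
So the curve $C:=D$ and the divisor $P$ are invariants of $(S,\Delta)$.

Conversely, every hyperelliptic curve of genus $g$ embeds in $\p(1,1,g+1)$ as
$(z^2+f_{2g+2}=0)$, and isomorphisms between such curves extend to the plane.
So every $(C,P)$ as above gives exactly one pair $(S,\Delta)$ up to
isomorphism. As $\iota$ exchanges $p$ and $\iota p$, the isomorphism classes
of $(C,p+\iota p)$ and $(C,p)$ determine each other. This gives the last
column of Table 1, except in case 3a.

In case 3a, the curve $D\subset\f_2$ meets $E$ in a single point $p$. The
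elementary transformation at $p$ embeds $D$ in $\f_3$, disjoint from the
negative section. The inverse is the elementary transformation at $\iota p$,
and it can be performed for any $p\in D$. So these pairs $(S,\Delta)$
correspond to arbitrary pairs $(C,p)$.
\end{say}

\section{The Seifert bundles}

\begin{say}[The orbifold as a quotient]\label{quot.say}
In every case $D$ is cut out on $S$ by a form $h$ of some degree $d$, where
$h=s$ in cases 3c and 3e. Adjoining a variable $t$ with $t^r=h$ to the
homogeneous coordinate ring gives the hypersurface $Y$ of Table 1.
By the Jacobian criterion, $Y^*:=Y\setminus\{0\}$ is smooth exactly under the
conditions found above: $C$ is smooth, and $x\nmid f_6$ in case 3e. The group
$$
G:=\{(\alpha,\beta)\in\c^*\times\c^*:\beta^r=\alpha^d\}
$$
acts on $Y$. Here $\alpha$ acts on $x,y,z$ with their weights on $S$, and
$\beta$ multiplies $t$. We have $Y^*/G=S$. The only divisor with nontrivial
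generic stabilizer is $(t=0)$, where the stabilizer has order $r$.
So the orbifold quotient of $Y^*$ by $G$ is $(S,\Delta)$.

The identity component $G^0\cong\c^*$ acts with the weights ${\bf w}$, and has
index $(r,d)$ in $G$. This index is 2 in cases 3b and 3d, and is 1 otherwise.
By adjunction on $Y$, the orbifold anticanonical bundle $H$ is given by a
character of $G$ whose weight on $G^0$ is $\sum w_i-\deg Y$. This equals 1 in
every row. Hence $H$ is ample, and all the pairs in (\ref{moduli.say}) do
satisfy the positivity condition.
\end{say}

\begin{say}[The pre-SE bundles]\label{prese.say}
Let $M$ be ample and numerically proportional to $H$, which is automatic
outside case 3e. As $X$ is rational, some positive powers of $M$ and $H$ are
isomorphic. So the pull back of $M$ to $Y^*$ is torsion. Now $Y^*$ is simply
connected, as is the link of any isolated hypersurface singularity in $\c^4$
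\cite[Thm.~5.2]{milnor}, and its invertible regular functions are constant.
Therefore the pull back is trivial, and $M$ is given by a unique character
$\chi$ of $G$. Its weight $m$ on $G^0$ is positive.

Set $\Lambda:=\ker\chi$. The corresponding Seifert $\c^*$-bundle is
$Y^*/\Lambda$, and $M$ is faithful iff $\Lambda$ acts freely on $Y^*$.
We have $\Lambda\cap G^0=\frac1m{\bf w}$. Nontrivial stabilizers in $G^0$
occur only along $(t=0)$ and $(x=y=0)$, and the primes dividing their orders
are those dividing $N$. So $\frac1m{\bf w}$ acts freely iff $(m,N)=1$.
If $G$ is connected, this gives precisely the standard examples.

In cases 3b and 3d, $\Lambda$ has order $2m$ with $m$ odd. So it is the product
of $\frac1m{\bf w}$ and an involution outside $G^0$, and it acts freely iff
both factors do. The two involutions outside $G^0$ are
$(\alpha,\beta)=(-1,(-1)^e)$ for $e=0,1$. In case 3b they act as
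$\frac12(1,1,1,e)$, and both are free on $Y^*$. In case 3d they act as
$\frac12(1,0,1,e)$. The one with $e=0$ fixes the curve $(x=z=0)$, and the one
with $e=1$ is free. Again we obtain precisely the standard examples.
This proves (\ref{main.thm}.1--2) and the first case of (\ref{main.thm}.3).
\end{say}

\begin{say}[The other bundles in case 3e]
Here $G$ is connected and $Y^*$ is simply connected, so the orbifold is simply
connected. Since $h^1({\mathcal O}_S)=h^2({\mathcal O}_S)=0$, its Picard group
equals its second integral orbifold cohomology group, which is free of rank 2.
By the homotopy sequence, the circle bundle of $M$ has fundamental group
$\z/m$, where $m$ is the divisibility of $M$ in this group. The nontrivial
local groups have orders 4 and 5, so $(m,10)=1$ if $M$ is faithful.

The circle bundle of $H$ is the link, so $H$ is primitive. Extend it to a
basis $H,H'$, and fix $m$ prime to 10. The only pre-SE bundle of divisibility
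$m$ is $H^m$. The bundles
$$
M_j:=H^{m(20j+1)}\otimes(H')^{20m}
$$
also have divisibility $m$. They have the same local characters as $H^m$, so
they are faithful, and they are ample for $j\gg0$. Their self-intersections
tend to infinity, so they give infinitely many different structures. This
completes the proof of (\ref{main.thm}.3).
\end{say}

\begin{say}[Sasakian--Einstein structures]
By (\ref{ke.cor}), every standard example carries a Sasakian--Einstein
structure. By \cite{ni-se}, two Sasakian--Einstein structures with the same
Reeb field and transverse holomorphic structure differ by an automorphism.
So their isomorphism classes are those of the triples $(S,\Delta,M)$.

By (\ref{prese.say}), $M$ is either $H^m$ or its tensor product with the unique
line bundle of order 2, which exists in cases 3b and 3d. Which one it is
depends only on the family. Hence, within a family, every isomorphism of
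orbifolds respects $M$, and (\ref{main.thm}.4) follows from
(\ref{moduli.say}).\qed
\end{say}

\begin{rem}\label{irreg.rem}
Suppose that a manifold as in (\ref{main.thm}) had an irregular positive
Sasakian structure. The closure of the Reeb flow is a torus of dimension
$\geq2$. Positivity is an open condition on the Reeb field
\cite[Prop.~2.1]{bo-tf}, so a nearby circle in this torus defines a positive
quasi--regular structure. The torus then acts nontrivially on its base
$(S,\Delta)$, and hence on $X$. However, a connected group of automorphisms of
$(X,D)$ fixes $D$ pointwise, because $g\geq2$. So it preserves every fiber, and
it also preserves $E$. It thus fixes three points on a general fiber and acts
trivially, a contradiction.
\end{rem}

\begin{thebibliography}{BGK05}

\bibitem[BG00]{bg00}
C.~P. Boyer and K.~Galicki, \emph{On Sasakian--Einstein geometry},
Internat. J. Math. \textbf{11} (2000), 873--909.

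\bibitem[BGK05]{bgk}
C.~P. Boyer, K.~Galicki and J.~Koll\'ar, \emph{Einstein metrics on spheres},
Ann. of Math. (2) \textbf{162} (2005), 557--580.
Numbering as in arXiv:math/0309408.

\bibitem[BT18]{bo-tf}
C.~P. Boyer and C.~W. T{\o}nnesen-Friedman,
\emph{On positivity in Sasaki geometry}, arXiv:1808.03237.

\bibitem[Che08]{cheltsov}
I.~Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces},
Geom. Funct. Anal. \textbf{18} (2008), 1118--1144.

\bibitem[Cox95]{cox}
D.~A. Cox, \emph{The homogeneous coordinate ring of a toric variety},
J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem[DK01]{dk}
J.-P. Demailly and J.~Koll\'ar, \emph{Semi-continuity of complex singularity
exponents and K\"ahler--Einstein metrics on Fano orbifolds},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 525--556.

\bibitem[K$^+$92]{k-etal}
J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds},
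Ast\'erisque \textbf{211} (1992).

\bibitem[Kol05]{em5}
J.~Koll\'ar, \emph{Einstein metrics on five-dimensional Seifert bundles},
J. Geom. Anal. \textbf{15} (2005), 445--476.

\bibitem[Kol09]{pos5}
J.~Koll\'ar, \emph{Positive Sasakian structures on 5-manifolds},
Riemannian topology and geometric structures on manifolds,
Progr. Math. \textbf{271}, Birkh\"auser, 2009, 93--117.
Statements and numbering as in arXiv:math/0612524.

\bibitem[Mil68]{milnor}
J.~Milnor, \emph{Singular points of complex hypersurfaces},
Ann. of Math. Studies \textbf{61}, Princeton Univ. Press, 1968.

\bibitem[NS12]{ni-se}
Y.~Nitta and K.~Sekiya, \emph{Uniqueness of Sasaki--Einstein metrics},
Tohoku Math. J. (2) \textbf{64} (2012), 453--468.

\bibitem[PR04]{pa-re}
S.~A. Papadakis and M.~Reid, \emph{Kustin--Miller unprojection without
complexes}, J. Algebraic Geom. \textbf{13} (2004), 563--577.

\end{thebibliography}

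\end{document}
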